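\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\osc}{osc}

\title{Uniqueness and exact decay of fractional transition layers\\ for an arbitrary double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the fractional Allen--Cahn energy with a double-well potential $W$ that is only of class $C^1$, with no condition on its shape near the wells. We prove that on the line there is a minimizing transition layer $U$, and that, up to translations and reflections, it is the only nonconstant bounded solution that tends to a well at one end. Its decay is governed by the convex envelope $\hW$ of the potential near the well: for the fractional Laplacian, $x^{2s}\,\hW'(U(x))\to-1/s$ as $x\to+\infty$. We also prove the fractional Gibbons conjecture in $\R^n$ for every Lipschitz nonlinearity.
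\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The subject of this paper is the transition layer of a nonlocal Allen--Cahn energy whose potential may have any shape near its wells.

Fix $s\in(0,1)$ and an even measurable kernel $K$ such that
\begin{equation}\label{K}
\lambda|z|^{-n-2s}\le K(z)\le\Lambda|z|^{-n-2s}\qquad\text{for all }z\in\R^n\setminus\{0\},
\end{equation}
where $0<\lambda\le\Lambda$. For a bounded open set $\Omega\subset\R^n$, put $Q_\Omega:=\R^{2n}\setminus(\R^n\setminus\Omega)^2$ and
\[
\FF(u,\Omega):=\frac14\iint_{Q_\Omega}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_\Omega W(u)\,dx .
\]
By a \emph{double-well potential} we mean any function $W$ such that
\begin{equation}\label{W}
W\in C^1(\R),\qquad W(\pm1)=0,\qquad W>0\ \text{ in }\R\setminus\{-1,1\}.
\end{equation}
The Euler--Lagrange equation of $\FF$ is
\begin{equation}\label{eq}
Lu+W'(u)=0,\qquad\text{where}\quad Lu(x):=P.V.\int_{\R^n}\big(u(x)-u(y)\big)K(x-y)\,dy .
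\end{equation}
The model case $K(z)=|z|^{-n-2s}$ gives a multiple of $(-\Delta)^s$. A \emph{solution} is always a bounded function that satisfies \eqref{eq} in the whole space in the sense of distributions; such a function is H\"older continuous (Lemma~\ref{reg}). A \emph{minimizer} is a bounded function $u$ such that $\FF(u,\Omega)$ is finite and $\FF(u,\Omega)\le\FF(u+\phi,\Omega)$, for every $\Omega$ and every measurable $\phi$ supported in $\Omega$. Minimizers are solutions.

\medskip

Palatucci, Savin and Valdinoci \cite[Theorem~2]{PSV} treated the model kernel on the line, with $W\in C^2$ and $W''(\pm1)>0$. They proved that there is a unique minimizer going from $-1$ to $1$, up to translations, that it is also unique among monotone solutions, and that $|U-\operatorname{sign}x|\le C|x|^{-2s}$ and $U'\le C|x|^{-1-2s}$. Cabr\'e and Sire \cite{CS2} constructed a layer for every sufficiently smooth potential, and obtained uniqueness and decay when $W''(\pm1)>0$. Cozzi and Passalacqua \cite{CP} considered general kernels.

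The most general results that we know are due to De Pas, Dipierro, Piccinini and Valdinoci \cite{DDPV}, and were sharpened in \cite{DDV}. These authors take $W\in C^{2,\vartheta}$ with
\begin{equation}\label{DD}
c\,(1-t)^{\gamma-2}\le W''(t)\le C\,(1-t)^{\delta-2}\quad\text{for $t<1$ close to $1$},\qquad\gamma\ge\delta\ge2,
\end{equation}
and similarly at $-1$. They also need either an even potential or a slowly oscillating kernel. (For existence and uniqueness they require the lower bound in \eqref{K} only near the origin, a case that we do not discuss.) In all these works, uniqueness and decay rest on the convexity of $W$ near the wells, which provides a maximum principle at infinity.

Our first result removes every assumption on $W$ other than \eqref{W}. It also enlarges the uniqueness class, since neither monotonicity nor the second limit is needed.

\begin{theorem}\label{T1}
Let $n=1$ and assume \eqref{K} and \eqref{W}.
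\begin{itemize}
\item[(i)] There is a strictly increasing minimizer $U$ with $U(0)=0$ and $U(\pm\infty)=\pm1$. For $R\ge2$, its energy $\FF(U,(-R,R))$ is at most $CR^{1-2s}$ if $s<1/2$, $C\log R$ if $s=1/2$, and $C$ if $s>1/2$.
\item[(ii)] Let $u$ be a nonconstant solution of \eqref{eq} that tends to $-1$ or to $1$ at one of the two ends of $\R$. Then $u(x)=U(x+\tau)$ or $u(x)=U(-x+\tau)$, for some $\tau\in\R$.
\end{itemize}
In particular, up to translations, $U$ is the only minimizer and the only solution with limits $\pm1$ at $\pm\infty$.
\end{theorem}

In this generality, (ii) is a nonlocal phenomenon. For $u''=W'(u)$ with $W=|1-t^2|^{3/2}$, the layer reaches the wells in finite time, and several layers can be glued together.

\medskip

We turn to the decay of $U$. Let
\begin{equation}\label{k}
K_1(r):=\int_{\R^{n-1}}K(z',r)\,dz',\qquad k(r):=\int_r^{\infty}K_1(\rho)\,d\rho\quad(r>0),
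\end{equation}
with $K_1=K$ when $n=1$. The kernel $K_1$ is even and satisfies \eqref{K} in dimension one, with other constants. The function $k$ is strictly decreasing and comparable to $r^{-2s}$. We denote by $\hW$ the function that, on each of the intervals $[-1,0]$ and $[0,1]$, is the convex envelope of the restriction of $W$ to that interval. If $W$ is convex near a well, then $\hW=W$ near that well.

\begin{theorem}\label{T2}
Let $n=1$, assume \eqref{K} and \eqref{W}, and let $U$ be as in Theorem~\ref{T1}.
\begin{itemize}
\item[(i)] We have
\begin{equation}\label{law}
\lim_{x\to\pm\infty}\frac{\hW'(U(x))}{k(|x|)}=\mp2 .
\end{equation}
For $K(z)=|z|^{-1-2s}$ this reads $|x|^{2s}\,\hW'(U(x))\to\mp1/s$.
\item[(ii)] Let $K(z)=|z|^{-1-2s}$ and $W\in C^2(\R)$. Suppose that $W''(t)>0$ for $t<1$ close to $1$, and that
\begin{equation}\label{slow}
\frac{W''(t_j)}{W''(t_j')}\to1\qquad\text{whenever}\qquad t_j,\,t_j'\to1^-\ \text{ and }\ \frac{W'(t_j)}{W'(t_j')}\to1 .
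\end{equation}
Then $U\in C^1(\R)$ and $x^{1+2s}\,W''(U(x))\,U'(x)\to2$ as $x\to+\infty$. The symmetric statement holds at $-\infty$.
\end{itemize}
\end{theorem}

Here are some examples for the model kernel. We write $h=1-t$, we prescribe $W$ only for small $h>0$, and we let $x\to+\infty$.
\begin{itemize}
\item If $W=h^p$ with $p>1$, then $1-U\sim(sp)^{-1/(p-1)}x^{-2s/(p-1)}$.
\item If $W=e^{-1/h}$, then $1-U\sim1/(2s\log x)$.
\item If $W=h^5(2+\sin(1/h))$, then $W'$ changes sign infinitely often. Here $\hW'\sim-5h^4$, so that $1-U\sim(5s)^{-1/4}x^{-s/2}$.
\end{itemize}
Condition \eqref{slow} holds when $W''(1)>0$, in the first example with $p\ge2$, and in the second one.

When $W''(1)>0$, the leading term in \eqref{law} for the model kernel was known, together with error estimates \cite{GM,DPV,DFV}. Under \eqref{DD}, formula \eqref{law} gives $c\,x^{-2s/(\delta-1)}\le1-U\le C\,x^{-2s/(\gamma-1)}$. These are the optimal power bounds of \cite{DDPV,DDV}, now without the restriction $\gamma-\delta<1$ made in \cite{DDV}. Bounds on $U'$ that do not need \eqref{slow} are given in Proposition~\ref{der}.

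\medskip

Our last result extends the uniqueness to $\R^n$. The Gibbons conjecture asserts that a solution such that
\begin{equation}\label{unif}
\lim_{x_n\to\pm\infty}u(x',x_n)=\pm1\qquad\text{uniformly in }x'\in\R^{n-1}
\end{equation}
depends only on $x_n$. It was proved for the Laplacian in \cite{BBG,BHM,Fa} and for fractional operators in \cite{FV,WC}, for potentials that are convex near $\pm1$; see also \cite{Po} for a parabolic approach to the classical case. We show that no structural condition is needed.

\begin{theorem}\label{T3}
Let $n\ge1$ and assume \eqref{K}. Let $W\in C^1(\R)$ be any function with $W'$ locally Lipschitz, and let $u:\R^n\to[-1,1]$ be a solution of \eqref{eq} that satisfies \eqref{unif}. Then $W(-1)=W(1)<W(t)$ for all $t\in(-1,1)$, and
\[
u(x)=U(x_n+\tau)
\]
for some $\tau\in\R$, where $U$ is the layer of Theorem~\ref{T1} for the kernel $K_1$.
\end{theorem}

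If \eqref{W} holds, the bound $|u|\le1$ is automatic (Corollary~\ref{cor}). The proof also works for $L=-\Delta$ (Remark~\ref{local}). For $n\ge2$, Theorem~\ref{T3} falls short of Theorem~\ref{T1}(ii) in two respects: it needs $W'$ to be Lipschitz, and it needs both limits. We do not know whether either can be dropped. For the classical equation $-\Delta u=u-u^3$, one limit is enough, by a recent theorem of Lee \cite{Lee}.

\medskip

In place of the maximum principle at infinity we use the identity
\begin{equation}\label{ham}
W(U(x))=\iint_{a<x<b}k(b-a)\,dU(a)\,dU(b).
\end{equation}
It is a form of the Hamiltonian identity of Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and Sire \cite{CS1}; for general kernels, see also the discussion in \cite[Section~1.2]{DDV}. The key point is that \eqref{ham} holds for the \emph{monotone envelope} of any solution, in any dimension, that tends to a well at one end. We then show that \eqref{ham} has only one solution, by writing it in terms of the inverse function. The idea of using the inverse comes from Alberti and Bellettini \cite{AB}, who, for integrable kernels, expressed the energy of a monotone profile as a convex functional of its inverse. Bounding a solution in $\R^n$ by a translate of the layer is a familiar step in the classical case, see \cite[Theorem~3]{HLSWW}. The last part of the proof of Theorem~\ref{T3} is a variant of the sliding method of \cite{BHM}, based on a Harnack inequality.

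The identity \eqref{ham} is studied in Section~\ref{S2}. Section~\ref{S3} contains the facts that we need about minimizers on intervals. Theorems~\ref{T1}, \ref{T2} and~\ref{T3} are proved in Sections~\ref{S4}, \ref{S5} and~\ref{S6}, respectively. Two auxiliary estimates, independent of the rest, are placed in the Appendix.

We will often use the following symmetry: since $K$ is even, $u$ solves \eqref{eq} if and only if $-u(-x)$ solves it with the potential $W(-t)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{A first integral for monotone envelopes}\label{S2}

For a bounded, continuous and nondecreasing $v:\R\to\R$, we set
\[
H_v(x):=\iint_{a<x<b}k(b-a)\,dv(a)\,dv(b)\in[0,+\infty].
\]
By \eqref{k} and Tonelli's Theorem,
\begin{equation}\label{Hs}
H_v(x)=\int_0^\infty K_1(r)\,\sigma_v(x,r)\,dr,\qquad
\sigma_v(x,r):=\int_{x-r}^x\big(v(a+r)-v(x)\big)\,dv(a),
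\end{equation}
and clearly
\begin{equation}\label{sig}
0\le\sigma_v(x,r)\le\big(v(x)-v(x-r)\big)\big(v(x+r)-v(x)\big).
\end{equation}

\begin{lemma}\label{env}
Let $W\in C^1(\R)$ be arbitrary. Let $u:\R^n\to\R$ be bounded and uniformly continuous, with $Lu+W'(u)\le0$ in the sense of distributions. Suppose that $u\to\ell$ uniformly as $x_n\to-\infty$, and define
\[
M:=\sup_{\R^n}u,\qquad v(t):=\sup_{\{x_n\le t\}}u .
\]
Then
\begin{equation}\label{up}
H_v\le W(v)-W(M)\quad\text{in }\R,\qquad\text{and in particular}\quad W(M)\le W(\ell).
\end{equation}
If moreover $u\in C^{0,\alpha}(\R^n)$ for some $\alpha>s$, then
\begin{equation}\label{low}
H_v\ge W(v)-W(\ell)\quad\text{in }\R.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_\eps$ be a mollification of $u$, and define $M_\eps$ and $v_\eps$ accordingly. The function $v_\eps$ is Lipschitz and nondecreasing, its limits at $-\infty$ and $+\infty$ are $\ell$ and $M_\eps$, and $v_\eps\to v$ uniformly. By uniform continuity, $Lu_\eps+W'(u_\eps)\le\omega_\eps$ for some constants $\omega_\eps\ge0$ that tend to $0$.

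For $\delta>0$, let $L^\delta$, $k^\delta$ and $H^\delta$ be the objects associated with the integrable kernel $K^\delta:=K\chi_{\{|z|>\delta\}}$. Since $K$ is even and $D^2u_\eps$ is bounded,
\[
L^\delta u_\eps+W'(u_\eps)\le\eta:=\omega_\eps+C_\eps\,\delta^{2-2s}\qquad\text{in }\R^n.
\]
Fix $t$ and choose points $x^j$ with $x^j_n\le t$ and $u_\eps(x^j)\to v_\eps(t)$. We have $u_\eps(x^j+z)\le v_\eps(t+z_n)$ for all $z$. Hence, regarding $v_\eps$ as a function of $x_n$,
\[
L^\delta u_\eps(x^j)\ge\int_{\R^n}\big(u_\eps(x^j)-v_\eps(t+z_n)\big)K^\delta(z)\,dz\ \longrightarrow\ L^\delta v_\eps(t).
\]
It follows that
\begin{equation}\label{sub}
L^\delta v_\eps+W'(v_\eps)\le\eta\qquad\text{in }\R .
\end{equation}
Writing the increments of $v_\eps$ as integrals of $dv_\eps$, we find
\begin{equation}\label{Lv}
L^\delta v_\eps(t)=\int_\R\operatorname{sign}(t-a)\,k^\delta(|t-a|)\,dv_\eps(a).
\end{equation}
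The kernel in \eqref{Lv} is bounded and antisymmetric. Therefore
\[
\int_t^\infty L^\delta v_\eps\,dv_\eps=H^\delta_{v_\eps}(t)=-\int_{-\infty}^tL^\delta v_\eps\,dv_\eps .
\]
We integrate \eqref{sub} against $dv_\eps$, first on $(t,\infty)$ and then on $(-\infty,t)$. Letting $\delta\to0$ by monotone convergence, we obtain
\[
W(v_\eps(t))-W(\ell)-\omega_\eps\osc u\ \le\ H_{v_\eps}(t)\ \le\ W(v_\eps(t))-W(M_\eps)+\omega_\eps\osc u .
\]

Now let $\eps\to0$. Since the monotone functions $v_\eps$ converge uniformly to the continuous function $v$, we have $\sigma_{v_\eps}(t,r)\to\sigma_v(t,r)$ for every $r$. Thus \eqref{Hs} and Fatou's Lemma give the first inequality in \eqref{up}, and the second one follows as $t\to-\infty$. If $u\in C^{0,\alpha}$, the functions $v_\eps$ are bounded in $C^{0,\alpha}$, so $\sigma_{v_\eps}(t,r)\le C\min\{r^{2\alpha},1\}$ by \eqref{sig}. For $\alpha>s$ this is integrable against $K_1$, and dominated convergence gives \eqref{low}.
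\end{proof}

\begin{corollary}\label{cor}
Assume \eqref{W}. Let $u\not\equiv-1$ be a solution of \eqref{eq} in $\R^n$ that tends to $-1$ uniformly as $x_n\to-\infty$. Then $|u|\le1$, and $v(t):=\sup_{\{x_n\le t\}}u$ satisfies $v(\pm\infty)=\pm1$ and $H_v=W(v)$.
\end{corollary}

\begin{proof}
By Lemma~\ref{reg}, $u\in C^{0,\alpha}(\R^n)$ for some $\alpha>s$. We apply \eqref{up} to $u$, and to $-u$ with the potential $W(-t)$. This gives $W(\sup u)\le0$ and $W(\inf u)\le0$. Hence $\inf u=-1$ and, since $u\not\equiv-1$, $\sup u=1$. Now \eqref{up} and \eqref{low} give $H_v=W(v)$.
\end{proof}

The next lemma shows that this identity determines $v$.

\begin{lemma}\label{uniq}
Assume \eqref{W}. Let $v$ and $\tilde v$ be continuous and nondecreasing, with limits $\pm1$ at $\pm\infty$. If $H_v=W(v)$ and $H_{\tilde v}=W(\tilde v)$ in $\R$, then $\tilde v$ is a translate of $v$.
\end{lemma}

\begin{proof}
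For $t\in(-1,1)$, let $X(t):=\min\{x:v(x)\ge t\}$, and define $Y$ from $\tilde v$ in the same way. The function $X$ is strictly increasing and left-continuous, it satisfies $v(X(t))=t$, and it pushes the Lebesgue measure on $(-1,1)$ forward to $dv$. The hypothesis therefore says that, for every $t\in(-1,1)$,
\[
\iint_{-1<a<t<b<1}k\big(X(b)-X(a)\big)\,da\,db=W(t)=\iint_{-1<a<t<b<1}k\big(Y(b)-Y(a)\big)\,da\,db .
\]
For $-1<a<b<1$, set $G(a,b):=k(Y(b)-Y(a))-k(X(b)-X(a))$. Then
\begin{equation}\label{G}
\iint_{a<t<b}G=0\qquad\text{and}\qquad\iint_{a<t<b}|G|\le2W(t)\qquad\text{for all }t\in(-1,1).
\end{equation}
Let $\varphi:=\arctan(X-Y)$. Since $k$ is strictly decreasing, the quantity
\[
E(a,b):=G(a,b)\big(\varphi(b)-\varphi(a)\big)
\]
is nonnegative, and it vanishes only if $\varphi(a)=\varphi(b)$.

Fix $-1<t_1<t_2<1$ and let $\psi:=\varphi\,\chi_{(t_1,t_2]}$. This function is left-continuous and has bounded variation, so $\psi(b)-\psi(a)=d\psi([a,b))$. By \eqref{G} and Fubini's Theorem,
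\[
\iint_{a<b}G(a,b)\big(\psi(b)-\psi(a)\big)\,da\,db=\int\Big(\iint_{a\le t<b}G\Big)\,d\psi(t)=0 .
\]
The integrand on the left equals $E$ when both $a$ and $b$ lie in $(t_1,t_2]$. It vanishes when neither does. In the remaining case $a$ and $b$ are separated by $t_1$ or by $t_2$, and $|\psi(b)-\psi(a)|\le\pi/2$. Using \eqref{G} again, we get
\[
\iint_{t_1<a<b<t_2}E\ \le\ \pi\big(W(t_1)+W(t_2)\big).
\]
Letting $t_1\to-1$ and $t_2\to1$, we find that $E=0$ almost everywhere. By left-continuity, $X-Y$ is constant.
\end{proof}

\section{Minimizers on bounded intervals}\label{S3}

In this section and in the next two, $n=1$ and \eqref{W} holds. We write $I_R:=(-R,R)$. For a bounded function $v$ and $\phi\in C^\infty_c(\R)$, let
\[
\QQ_v(\phi):=\frac14\iint_{\R^2}|\phi(x)-\phi(y)|^2K(x-y)\,dx\,dy+\int_\R\big[W(v+\phi)-W(v)-W'(v)\phi\big]\,dx .
\]
If $v$ has finite energy in an interval $I$ and solves \eqref{eq} there, then expanding the square gives
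\begin{equation}\label{Q}
\FF(v+\phi,I)-\FF(v,I)=\QQ_v(\phi)\qquad\text{for all }\phi\in C^\infty_c(I).
\end{equation}
The advantage of $\QQ_v$ is that it passes to the limit under bounded pointwise convergence of $v$.

The construction in the next lemma, and the proof of monotonicity, follow \cite[Section~3]{PSV}.

\begin{lemma}\label{int}
For every $R>1$ there is a nondecreasing function $v_R:\R\to[-1,1]$, equal to $-1$ on $(-\infty,-R)$ and to $1$ on $(R,\infty)$, such that
\begin{equation}\label{vR}
Lv_R+W'(v_R)\le0\ \text{ in }(-\infty,R),\qquad Lv_R+W'(v_R)\ge0\ \text{ in }(-R,\infty)
\end{equation}
in the sense of distributions, and $\QQ_{v_R}(\phi)\ge0$ for all $\phi\in C_c^\infty(I_R)$.
\end{lemma}

\begin{proof}
We minimize $\FF(\cdot,I_R)$ among the functions that equal $\operatorname{sign}x$ outside $I_R$. A piecewise linear competitor has finite energy, and truncation at the levels $\pm1$ does not increase the energy. By the compact embedding of $H^s(I_R)$ in $L^2(I_R)$ and Fatou's Lemma, the minimum is attained by some $v=v_R$ with $|v|\le1$. We may also measure the energy in any larger bounded interval, because this adds the same finite constant to all competitors.

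Let $\tau>0$, $w:=v(\cdot+\tau)$ and $\Omega:=(-R-\tau,R)$. A direct computation gives
\begin{multline*}
\FF(\min\{v,w\},\Omega)+\FF(\max\{v,w\},\Omega)\\
=\FF(v,\Omega)+\FF(w,\Omega)-\iint_{Q_\Omega}(v-w)_+(x)\,(v-w)_-(y)\,K(x-y)\,dx\,dy .
\end{multline*}
Now $\min\{v,w\}$ is a competitor for $v$, and $\max\{v,w\}$ is a competitor for $w$. So the last integral vanishes, and $w-v$ does not change sign. Since $\int_\R(w-v)=2\tau>0$, we have $w\ge v$ almost everywhere. Thus $v$ has a nondecreasing representative.

Let $0\le\phi\in C^\infty_c(-\infty,R)$, and let $\Omega$ be a bounded interval that contains $I_R$ and the support of $\phi$. For $\eps>0$, the function $\max\{v-\eps\phi,-1\}$ is a competitor for $v$. Hence
\[
\FF(v,\Omega)\le\FF(\max\{v-\eps\phi,-1\},\Omega)\le\FF(v-\eps\phi,\Omega).
\]
Differentiating at $\eps=0$, we obtain the first inequality in \eqref{vR}. The second one is symmetric. In particular $v$ solves \eqref{eq} in $I_R$, and the last claim follows from \eqref{Q}.
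\end{proof}

When $R\to\infty$, we must make sure that the transition of $v_R$ does not stay close to an endpoint. This is the purpose of the following lemma.

\begin{lemma}\label{half}
There is no nondecreasing function $v:\R\to[-1,1]$ such that $v=-1$ on a half-line, $v(+\infty)=1$, and $Lv+W'(v)\le0$ in $\R$ in the sense of distributions.
\end{lemma}

\begin{proof}
Suppose that $v$ is such a function. We first check that it is continuous. Let $J\ge0$ be its jump at a point, which we may take to be the origin. Fix $0\le\phi\in C^\infty_c(1,2)$, $\phi\not\equiv0$, and let $\phi_r:=\phi(\cdot/r)$. Since $Lv\le C$ and $\int L\phi_r=0$,
\[
\int_\R\big(v-v(0^+)\big)\,L\phi_r\,dx\le Cr .
\]
On $(-\infty,0)$ we have $v-v(0^+)\le-J$ and $L\phi_r\le0$. So this half-line contributes at least
\[
J\int_{-\infty}^0|L\phi_r|\,dx=J\int_0^\infty\phi_r(y)\,k(y)\,dy\ge cJr^{1-2s}.
\]
On $(0,\infty)$ we have $|L\phi_r(x)|\le Cr^{-2s}(1+x/r)^{-1-2s}$. By dominated convergence, this half-line contributes $o(r^{1-2s})$ as $r\to0$. Hence $J=0$.

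Being bounded, monotone and continuous, $v$ is uniformly continuous, and \eqref{up} gives $H_v\le W(v)$. Let $q:=\max\{x:v(x)=-1\}$. For $x>q$ close to $q$,
\[
W(v(x))\ge H_v(x)\ge\big(1+v(x)\big)\int_x^\infty k(b-q)\,dv(b)\ge c\,\big(1+v(x)\big)>0 .
\]
Letting $x\to q^+$, we contradict $W(-1)=W'(-1)=0$.
\end{proof}

\section{The layer on the line -- Proof of Theorem~\ref{T1}}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T1}]
We proceed in four steps.

\smallskip\noindent
\emph{Step 1.} Claim: there is a nondecreasing solution $U$ with $U(0)=0$, $U(\pm\infty)=\pm1$, and $\QQ_U(\phi)\ge0$ for all $\phi\in C_c^\infty(\R)$.

Choose $x_R\in[-R,R]$ such that $v_R\le0$ to the left of $x_R$ and $v_R\ge0$ to its right. By symmetry, we may assume that $x_R\le0$ along a sequence $R\to\infty$. By Helly's Theorem, along a subsequence $v_R(\cdot+x_R)$ converges pointwise to a nondecreasing function $U$, and $-R-x_R\to p\in[-\infty,0]$. Passing to the limit in Lemma~\ref{int}, we see that $U$ is a subsolution in $\R$, that it is a solution in $(p,\infty)$, and that $\QQ_U(\phi)\ge0$ for $\phi\in C^\infty_c(p,\infty)$. Moreover $U=-1$ on $(-\infty,p)$, and $xU(x)\ge0$ for all $x$.

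Let $M:=U(+\infty)\in[0,1]$. Translating the test functions to $+\infty$, we find that $W'(M)=0$ and that $\QQ_M(\phi)\ge0$ for every $\phi\in C^\infty_c(\R)$. Suppose that $W(M)>0$. If $\zeta\in C_c^\infty(\R;[0,1])$ is close enough in $L^1$ to $\chi_{(0,1)}$, then
\[
\int_\R\big[W(M+(1-M)\zeta)-W(M)\big]\,dx<0 .
\]
Consequently $\QQ_M\big((1-M)\zeta(\cdot/r)\big)\le Cr^{1-2s}-cr$, which is negative for large $r$. This contradiction shows that $W(M)=0$, that is, $M=1$.

Lemma~\ref{half} now forces $p=-\infty$. So $U$ is a solution in $\R$, and the argument above, applied at $-\infty$, gives $U(-\infty)=-1$. By Lemma~\ref{reg}, $U\in C^{0,\alpha}(\R)$ for some $\alpha>s$. In particular $U(0)=0$.

\smallskip\noindent
\emph{Step 2.} Claim: $U$ is strictly increasing and satisfies \eqref{ham}.

Suppose that $U$ is constant on an open interval $J$. For $x\in J$ we have, as in \eqref{Lv},
\[
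LU(x)=\int_{a<x}k(x-a)\,dU(a)-\int_{b>x}k(b-x)\,dU(b).
\]
This is a strictly decreasing function of $x\in J$, while $W'(U)$ is constant in $J$. That is impossible by \eqref{eq}. The identity \eqref{ham} follows from Corollary~\ref{cor}, because $U$ coincides with its envelope.

\smallskip\noindent
\emph{Step 3.} Claim: $U$ satisfies the energy bounds and is a minimizer.

Since $U\in C^{0,\alpha}(\R)$ and $\int_\R(U(x+r)-U(x-r))\,dx=4r$, we have
\[
\int_{I_R}\big(U(x+r)-U(x-r)\big)^2dx\le C\min\{r^{1+\alpha},r,R\}.
\]
This controls the interaction energy and, by \eqref{ham}, \eqref{Hs} and \eqref{sig}, also the potential energy. Thus
\[
\FF(U,I_R)\le C\int_0^\infty\min\{r^{1+\alpha},r,R\}\,r^{-1-2s}\,dr .
\]
As $\alpha>s>2s-1$, the stated bounds follow.

Let $\phi$ be supported in $I_R$, with $\FF(U+\phi,I_R)<\infty$. After a truncation we may assume that $|U+\phi|\le1$. Then $\phi\in H^s(\R)\cap L^\infty(\R)$, and its mollifications $\phi_\eps$ converge to it in $H^s(\R)$ and boundedly almost everywhere. By \eqref{Q} and Step~1,
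\[
\FF(U+\phi,I_R)-\FF(U,I_R)=\lim_{\eps\to0}\big[\FF(U+\phi_\eps,I_{R+1})-\FF(U,I_{R+1})\big]=\lim_{\eps\to0}\QQ_U(\phi_\eps)\ge0 .
\]
This proves (i).

\smallskip\noindent
\emph{Step 4.} Claim: (ii) holds.

Replacing $u(x)$ by $u(-x)$, or by $-u(x)$ with the potential $W(-t)$, we may assume that $u(-\infty)=-1$. By Corollary~\ref{cor}, Step~2 and Lemma~\ref{uniq}, there is $\tau$ such that
\[
\sup_{y\le x}u(y)=U(x+\tau)\qquad\text{for all }x\in\R .
\]
The right-hand side is strictly increasing. Hence, for every $\eps>0$, the supremum over $y\le x$ equals the supremum over $x-\eps\le y\le x$. By continuity, it equals $u(x)$.
\end{proof}

\section{Behavior at infinity -- Proof of Theorem~\ref{T2}}\label{S5}

By symmetry it is enough to consider $x\to+\infty$. We write $\mu:=dU$, a measure without atoms, with full support and total mass $2$.

We call $t\in(0,1)$ a \emph{contact level} if $\hW(t)=W(t)$. At such a level, every subgradient of $\hW$ is a subgradient of $W$, so $\hW'(t)$ exists and equals $W'(t)$. On each component of the set of the other levels, $\hW$ is affine. Contact levels accumulate at $1$. Indeed, for $p>0$ the minimum points of $W(t)+pt$ on $[0,1]$ are different from $1$, because $W'(1)=0$, and they tend to $1$ as $p\to0$. In particular, if $W$ is convex near $1$, then $\hW=W$ near $1$.

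\begin{proof}[Proof of Theorem~\ref{T2}(i)]
By \eqref{ham}, for $x_1<x_2$ we have
\begin{equation}\label{diff}
W(U(x_1))-W(U(x_2))=\Big(\iint_{a<x_1<b<x_2}-\iint_{x_1<a<x_2<b}\Big)\,k(b-a)\,d\mu(a)\,d\mu(b).
\end{equation}
Let $z>0$ be such that $U(z)$ is a contact level, and let $p:=-W'(U(z))$. Then
\begin{equation}\label{supp}
W(U(y))\ge W(U(z))-p\,\big(U(y)-U(z)\big)\qquad\text{for all }y\ge0 .
\end{equation}
Fix $\eps\in(0,1/4)$. We estimate $p$ from both sides by choosing $y$ suitably.

\smallskip\noindent
\emph{Upper bound.} Apply Lemma~\ref{good}, with $\rho=\eps z$, to the restriction of $\mu$ to $(\eps z,z)$, transported by $x\mapsto z-x$. We obtain a point $y\in((1-\eps)z,z)$ such that
\[
\iint_{\eps z<a<y<b<z}k(b-a)\,d\mu\,d\mu\le C\big(1-U(\eps z)\big)(\eps z)^{-2s}\,\mu((y,z)).
\]
The pairs with $a\le\eps z$ and $y<b<z$ contribute at most $2k((1-2\eps)z)\,\mu((y,z))$. By \eqref{supp} and \eqref{diff},
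\[
p\,\mu((y,z))\le W(U(y))-W(U(z))\le\iint_{a<y<b<z}k(b-a)\,d\mu\,d\mu .
\]
Dividing by $\mu((y,z))>0$, we get
\begin{equation}\label{pu}
p\le2k\big((1-2\eps)z\big)+C\big(1-U(\eps z)\big)(\eps z)^{-2s}.
\end{equation}

\smallskip\noindent
\emph{Lower bound.} Apply Lemma~\ref{good}, with $\rho=\eps z$, to the restriction of $\mu$ to $(z,\infty)$, transported by $x\mapsto x-z$. We obtain $y\in(z,(1+\eps)z)$ such that
\[
\iint_{z<a<y<b}k(b-a)\,d\mu\,d\mu\le C\big(1-U(z)\big)(\eps z)^{-2s}\,\mu((z,y)).
\]
On the other hand,
\[
\iint_{a<z<b<y}k(b-a)\,d\mu\,d\mu\ge\mu((-\eps z,z))\,k\big((1+2\eps)z\big)\,\mu((z,y)).
\]
By \eqref{supp} we have $p\,\mu((z,y))\ge W(U(z))-W(U(y))$. So \eqref{diff} gives
\begin{equation}\label{pl}
p\ge\mu((-\eps z,z))\,k\big((1+2\eps)z\big)-C\big(1-U(z)\big)(\eps z)^{-2s}.
\end{equation}

\smallskip
By \eqref{K}, $k(z)\ge cz^{-2s}$ and $|k((1\pm2\eps)z)-k(z)|\le C\eps\,k(z)$. We divide \eqref{pu} and \eqref{pl} by $k(z)$, and let first $z\to\infty$ and then $\eps\to0$. This proves \eqref{law} along the points where $U$ takes a contact level.

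Any other large $x$ lies between two such points $z_1<x<z_2$, with $\hW$ affine on $[U(z_1),U(z_2)]$. Then $\hW'\circ U$ takes the same value at $z_1$, $x$ and $z_2$, and $k(z_2)\le k(x)\le k(z_1)$. Since $z_1\to\infty$ as $x\to\infty$, \eqref{law} follows.
\end{proof}

For the derivative we prove the following more general statement.

\begin{proposition}\label{der}
Let $K(z)=|z|^{-1-2s}$, and let $W\in C^2(\R)$ be convex in a left neighborhood of $1$. Then $U\in C^1(\R)$, and for large $x$
\begin{equation}\label{d0}
0<U'(x)\le\frac Cx\,\big(1-U(x/2)\big)^{\frac{2s}{1+2s}} .
\end{equation}
Moreover, if $\eps\in(0,1/4)$ and $J_x:=[(1-\eps)x,(1+\eps)x]$, then
\begin{align}
\limsup_{x\to+\infty}\ x^{1+2s}\,U'(x)\,\min_{J_x}W''(U)&\le2(1-2\eps)^{-1-2s},\label{d1}\\
\liminf_{x\to+\infty}\ x^{1+2s}\,U'(x)\,\max_{J_x}W''(U)&\ge2(1+2\eps)^{-1-2s}.\label{d2}
\end{align}
\end{proposition}

\begin{proof}
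For $h>0$, the function $w_h:=U(\cdot+h)-U$ is positive, has integral $2h$, and satisfies $|Lw_h|\le Cw_h$. By Lemma~\ref{reg}(ii), $w_h(x)\le C\int_x^{x+1}w_h\le Ch$. So $U$ is Lipschitz, and $w:=U'$ solves
\[
Lw+V w=0,\qquad V:=W''(U).
\]
By Lemma~\ref{reg}, $w$ is H\"older continuous and positive.

For large $x$ we have $Lw\le0$ in $(x/4,\infty)$. Comparison with the Poisson integral of an interval (see, e.g., \cite{Bu}) gives, for $r\le x/2$,
\[
w(x)\le c_s\int_{|y-x|>r}\frac{r^{2s}\,w(y)}{(|y-x|^2-r^2)^s\,|y-x|}\,dy .
\]
We average over $r\in(\rho/2,\rho)$, where $\rho=\theta x$ and $\theta\le1/2$. The averaged kernel is at most $C\rho^{2s}(\rho+|y-x|)^{-1-2s}$. Splitting the integral at $y=x/2$, we get
\[
x\,w(x)\le C\theta^{-1}\big(1-U(x/2)\big)+C\theta^{2s}.
\]
The choice $\theta=(1-U(x/2))^{1/(1+2s)}$ gives \eqref{d0}. In particular
\[
S:=\sup_{[\eps x,\infty)}w=o(1/x)\qquad\text{as }x\to+\infty .
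\]

Fix a large $x$. Take a smooth $\zeta:\R\to[0,1]$ with $\zeta(x)=0$, $\zeta=1$ outside $J_x$, and $|L\zeta|\le C(\eps x)^{-2s}$. We may argue as if $w$ were smooth: its mollifications converge uniformly and satisfy the equation up to an error that tends uniformly to zero, so one can apply what follows to them and pass to the limit.

Let $y_0$ be a maximum point of $w-S\zeta$ on $J_x$. The maximum is at least $w(x)>0$, so $w(y_0)\ge w(x)$. Outside $J_x$ we have $w-S\zeta\le w\,\chi_{(-\infty,\eps x)}$. Therefore
\[
L(w-S\zeta)(y_0)\ge-\int_{-\infty}^{\eps x}w(y)\,K(y_0-y)\,dy\ge-2\big((1-2\eps)x\big)^{-1-2s}.
\]
Since $V(y_0)\ge0$, it follows that
\[
V(y_0)\,w(x)\le-Lw(y_0)\le2\big((1-2\eps)x\big)^{-1-2s}+CS(\eps x)^{-2s},
\]
which gives \eqref{d1}.

Let now $y_1$ be a minimum point of $w+S\zeta$ on $J_x$. The minimum is at most $w(x)\le S$, so $w(y_1)\le w(x)$. At any point $y\notin J_x$, the function $w+S\zeta$ exceeds this minimum by at least $w(y)$. Therefore
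\[
L(w+S\zeta)(y_1)\le-\mu((-\eps x,\eps x))\,\big((1+2\eps)x\big)^{-1-2s}.
\]
It follows that
\[
V(y_1)\,w(x)\ge-Lw(y_1)\ge\mu((-\eps x,\eps x))\,\big((1+2\eps)x\big)^{-1-2s}-CS(\eps x)^{-2s},
\]
which gives \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}(ii)]
Here $\hW=W$ near $1$. By part (i), for large $x$ and all $y\in J_x$ the ratio $W'(U(y))/W'(U(x))$ differs from $1$ by at most $C\eps$. Hence, by \eqref{slow},
\[
\lim_{\eps\to0}\ \limsup_{x\to+\infty}\ \max_{y\in J_x}\Big|\frac{W''(U(y))}{W''(U(x))}-1\Big|=0 .
\]
The claim now follows from \eqref{d1} and \eqref{d2}.
\end{proof}

\begin{remark}
For the model kernel and under \eqref{DD}, the estimates \eqref{law}, \eqref{d1} and \eqref{d2} give back the bounds on $U'$ in \cite{DDPV,DDV}. The upper one is $xU'\le Cx^{-2s(1-\gamma+\delta)/(\delta-1)}$, and it is asked in \cite{DDV} whether it is optimal for $\gamma\ne\delta$. From \eqref{d0} we get $xU'\le Cx^{-4s^2/((1+2s)(\gamma-1))}$, which is strictly better when $\gamma-\delta$ is close to $1$. So the answer is negative in that range.
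\end{remark}

\section{Uniform limits in any dimension -- Proof of Theorem~\ref{T3}}\label{S6}

\begin{proof}[Proof of Theorem~\ref{T3}]
We first trap $u$ between two layers, and then we slide it against itself.

\smallskip\noindent
\emph{Step 1.} Claim: $W$ is a double-well potential on $[-1,1]$, up to a constant, and there are $a\le b$ such that
\begin{equation}\label{trap}
U(x_n+a)\le u(x)\le U(x_n+b)\qquad\text{for all }x\in\R^n .
\end{equation}

By Lemma~\ref{reg}, we may apply Lemma~\ref{env} to $u$, with $\ell=-1$ and $M=1$. This gives $W(1)\le W(-1)$. Applying it to $-u(-x)$, we get the opposite inequality. So we may assume that $W(\pm1)=0$, and then $v(t):=\sup_{\{x_n\le t\}}u$ satisfies $H_v=W(v)$. Since $H_v>0$ wherever $|v|<1$, we have $W>0$ in $(-1,1)$. Also $W'(\pm1)=0$, because the constants $\pm1$ are limits of translates of $u$. Hence we can redefine $W$ outside $[-1,1]$ so that \eqref{W} holds.

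Let $U$ be given by Theorem~\ref{T1} for the kernel $K_1$, and note that $U(x_n)$ solves \eqref{eq} in $\R^n$. By \eqref{ham} and Lemma~\ref{uniq}, $v=U(\cdot+b)$ for some $b$. This is the upper bound in \eqref{trap}. The lower bound follows in the same way from $-u(-x)$.

\smallskip\noindent
\emph{Step 2.} Claim: if $D(t):=U(t+1)-U(t)>0$, then there is a function $\omega$, with $\omega(0^+)=0$, such that
\begin{equation}\label{mod}
|u(x+h)-u(x)|\le\omega(|h|)\,D(x_n)\qquad\text{for all }x\in\R^n\text{ and }|h|\le1 .
\end{equation}

Let $w\ge0$ be the difference of two ordered solutions with values in $[-1,1]$. Then $|Lw|\le\kappa w$, where $\kappa$ is the Lipschitz constant of $W'$ on $[-1,1]$. By Lemma~\ref{reg}(ii),
\begin{equation}\label{har}
w(x+h)\le\exp\big(C|h|^{\frac{2s}{1+2s}}\big)\,w(x)\qquad\text{for all }x,h\in\R^n,
\end{equation}
with $C$ independent of $w$. We use \eqref{har} three times. First, taking $w=D(x_n)$, we see that
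\begin{equation}\label{DD2}
D(t')\le C_T\,D(t)\qquad\text{whenever }|t-t'|\le T .
\end{equation}
Second, taking $w=U(x_n+1/N)-U(x_n)$ with $N$ a positive integer, we get
\[
D(t)=\sum_{j=0}^{N-1}w(t+j/N)\ge cN\,w(t).
\]
Together with \eqref{DD2} and monotonicity, this gives $|U(t+\theta)-U(t)|\le C|\theta|\,D(t)$ for $|\theta|\le1$. Third, take $w=u-U(x_n+a)$. By \eqref{trap} and \eqref{DD2}, $0\le w\le CD(x_n)$. So \eqref{har} gives
\[
|w(x+h)-w(x)|\le C|h|^{\frac{2s}{1+2s}}D(x_n)\qquad\text{for }|h|\le1 .
\]
Since $u=w+U(x_n+a)$, we obtain \eqref{mod}.

\smallskip\noindent
\emph{Step 3.} Claim: $u(\cdot+\xi)\ge u$ for every $\xi\in\R^n$ with $\xi_n>0$.

Let $\mathcal S$ be the set of those $\xi$ in the half-space $\{\xi_n>0\}$ for which $u(\cdot+\xi)\ge u$ in $\R^n$. This set is relatively closed. By \eqref{trap}, it contains every $\xi$ with $\xi_n>b-a$. It remains to show that it is open.

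Let $\xi\in\mathcal S$ and $w:=u(\cdot+\xi)-u\ge0$. Choose an integer $N$ with $N\xi_n\ge b-a+1$. By \eqref{trap} and \eqref{har},
\[
D(x_n+b)\le u(x+N\xi)-u(x)=\sum_{j=0}^{N-1}w(x+j\xi)\le C\,w(x)\qquad\text{for all }x\in\R^n .
\]
By \eqref{DD2}, $w(x)\ge c\,D(x_n)$, with $c>0$ depending on $\xi$ but not on $x$. Using \eqref{mod} and \eqref{DD2}, we conclude that
\[
u(x+\xi+h)-u(x)\ge\big(c-C\omega(|h|)\big)\,D(x_n)\ge0\qquad\text{for all }x\in\R^n,
\]
provided that $|h|$ is small. Thus $\mathcal S$ is open, and the claim follows by connectedness.

\smallskip
By continuity, $u(\cdot+\xi)\ge u$ also when $\xi_n=0$. Applying this to $\xi$ and $-\xi$, we see that $u$ depends only on $x_n$. Since it is nondecreasing, it coincides with its envelope $U(x_n+b)$.
\end{proof}

\begin{remark}\label{local}
Theorem~\ref{T3} also holds for $L=-\Delta$, with $U$ the increasing solution of $U''=W'(U)$ that has limits $\pm1$. In this case $u$ has bounded second derivatives. The envelope $v$ is a supremum of translates of $u$, so it is semiconvex and $v''\ge W'(v)$ in the sense of measures. Since $v'\ge0$, the function $\frac12(v')^2-W(v)$ is nondecreasing. Its limits at $\mp\infty$ are $-W(\mp1)$, so $W(1)\le W(-1)$.

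By symmetry equality holds, and we may assume that $W(\pm1)=0$. Then $W\ge0$ on $[-1,1]$ and $v'=\sqrt{2W(v)}$. As before $W'(\pm1)=0$, so $\sqrt W$ is Lipschitz on $[-1,1]$. By uniqueness for this differential equation, $W>0$ in $(-1,1)$ and $v$ is a translate of $U$. This proves \eqref{trap}. Steps~2 and~3 are unchanged, except that \eqref{har} is replaced by $|\nabla w|\le Cw$, which follows from the classical Harnack inequality and gradient estimate.
\end{remark}

\section{Appendix}

\subsection{H\"older and Harnack estimates}

The following estimates are of a standard type. We give a short proof, in the global form that we have used.

\begin{lemma}\label{reg}
Assume \eqref{K}. Let $w,g\in L^\infty(\R^n)$ satisfy $Lw=g$ in the sense of distributions.
\begin{itemize}
\item[(i)] We have $w\in C^{0,\alpha}(\R^n)$ for every $\alpha<\min\{2s,1\}$.
\item[(ii)] If $w\ge0$ and $|g|\le\kappa w$, then either $w\equiv0$, or $w>0$ and
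\[
|\log w(x)-\log w(y)|\le C\,|x-y|^{\frac{2s}{1+2s}}\qquad\text{for all }x,y\in\R^n,
\]
where $C$ depends only on $n$, $s$, $\lambda$ and $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_t=p_t^{(n)}$ be the heat kernel of the operator with kernel $\lambda|z|^{-n-2s}$. By \cite{BG}, $p_1^{(n)}(x)$ is comparable to $(1+|x|)^{-n-2s}$, in every dimension. For radial Fourier transforms one has $\nabla p_1^{(n)}(x)=-2\pi x\,p_1^{(n+2)}(|x|)$, the symbol $c|\xi|^{2s}$ being the same in both dimensions. Hence $|\nabla p_1|\le Cp_1$ and, by scaling, $|\nabla p_t|\le Ct^{-1/(2s)}p_t$.

The even kernel $K-\lambda|z|^{-n-2s}$ is nonnegative, so it generates a convolution semigroup of probability measures $\pi_t$. The heat kernel of $L$ is then $q_t=p_t*\pi_t$, and it satisfies
\begin{equation}\label{q}
q_t>0,\qquad\int q_t=1,\qquad|\nabla q_t|\le Ct^{-1/(2s)}q_t .
\end{equation}
For $t>0$ we have
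\begin{equation}\label{duh}
w=q_t*w+\int_0^tq_\tau*g\,d\tau .
\end{equation}
Indeed, this holds for the mollifications of $w$ and $g$, and it passes to the limit.

By \eqref{q}, the $C^{0,\alpha}$ seminorm of $q_\tau*g$ is at most $C\tau^{-\alpha/(2s)}\|g\|_{L^\infty}$. This is integrable near $\tau=0$ when $\alpha<2s$, and (i) follows from \eqref{duh} with $t=1$.

In case (ii), \eqref{duh} gives $|\partial_t(q_t*w)|\le\kappa\,q_t*w$. Hence
\[
e^{-\kappa t}\,w\le q_t*w\le e^{\kappa t}\,w .
\]
If $w\not\equiv0$, then $q_t*w>0$, and $|\nabla\log(q_t*w)|\le Ct^{-1/(2s)}$ by \eqref{q}. So $w>0$ and
\[
|\log w(x)-\log w(y)|\le2\kappa t+Ct^{-1/(2s)}|x-y| .
\]
We conclude by choosing $t=|x-y|^{2s/(1+2s)}$.
\end{proof}

\subsection{An integral estimate}

The last lemma finds a point across which the self-interaction of a measure is small, compared with the mass on one side of that point. No regularity of the measure is required.

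\begin{lemma}\label{good}
Let $\nu$ be a nonnegative measure on $(0,\infty)$, without atoms and with total mass $\eta\in(0,\infty)$. For every $\rho>0$ there is $y\in(0,\rho)$ such that
\[
\iint_{0<a<y<b}k(b-a)\,d\nu(a)\,d\nu(b)\le C\,\eta\,\rho^{-2s}\,\nu((0,y)),
\]
where $C$ depends only on $s$ and on the upper bound for $K_1$.
\end{lemma}

\begin{proof}
Let $g(y):=\nu((0,y))$ for $y>0$ and $g(y):=0$ for $y\le0$. The function $f:=\sqrt g$ is continuous and nondecreasing, with total variation $\sqrt\eta$. We apply the weak-type inequality for the Hardy--Littlewood maximal function to the measure $df$. It shows that, for $A:=C_0\sqrt\eta/\rho$ with $C_0$ a large absolute constant, there is $y\in(0,\rho)$ such that
\[
|f(y')-f(y)|\le A\,|y'-y|\qquad\text{for all }y'\in\R .
\]
Then, for every $r>0$,
\[
g(y)-g(y-r)\le\min\{g(y),\,2Arf(y)\},\qquad g(y+r)-g(y)\le\min\{\eta,\,2Arf(y)+A^2r^2\}.
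\]
The product of the two increments is therefore at most $g(y)\min\{\eta,5A^2r^2\}$. By \eqref{Hs} and \eqref{sig}, the integral in the statement satisfies
\[
H_g(y)\le C\,g(y)\,\eta\int_0^\infty\min\{1,r^2/\rho^2\}\,r^{-1-2s}\,dr\le C\,\eta\,\rho^{-2s}g(y).\qedhere
\]
\end{proof}

\end{document}
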